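# Infrared divergences of QED in electric pulses to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract**

Without background fields the IR divergences of QED factorize and drop out of inclusive quantities. We prove that this fails for every homogeneous, linearly polarized electric pulse. With all real and virtual contributions included, the energy density of the modes near the IR cutoff $\mu$ behaves as $\mu^{3-2r}$ at order $e^{2r}$, and we find the coefficient for every $r$. The sum of these leading terms grows exponentially in time, whatever the shape and strength of the pulse.

## 1 Introduction

An electric field creates pairs from the vacuum [1]. The radiative corrections to this process are much less understood than the process itself, especially in the infrared.

Let us recall the situation without a background. A charge with velocity $\mathbf v$ cannot radiate on shell, because $|\mathbf q|-\mathbf q\cdot\mathbf v>0$. The inverse of this quantity gives the universal soft factor, whose logarithmic divergences cancel between real and virtual photons [2]. In particular, the energy carried by photons with momenta of order $\mu$ vanishes as $\mu\to0$.

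Akhmedov and Musaev [3] argued that factorization is lost in the pulse $A\propto\tanh\alpha t$, so that the usual cancellation mechanisms do not apply. Their argument was made at lowest order and was partly numerical, and they left open whether the divergences really survive. Cancellation was later established in plane waves, which create no pairs [4]. For pair-creating fields, the soft spectrum is known at order $e^2$ [5], and the photon number at order $e^4$ has been expressed through exact propagators [6]. Loop corrections that grow with the duration of a long pulse were studied in scalar QED [7]. To our knowledge, the IR behavior after a given pulse has not been determined to all orders.

The goal of this paper is to determine it. We consider the energy spectrum of the quantized electromagnetic field,

$$\tfrac12\langle \mathbf E^2+\mathbf B^2\rangle=\int_{\mathbf q}W(t,\mathbf q),\qquad W=\sum_r e^{2r}W_r,\qquad \int_{\mathbf q}\equiv\int\frac{d^3q}{(2\pi)^3}.$$

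This is an in–in average, so it contains the sum over all final states and all loops. The background is fixed and treated exactly, as in [3]. Photon momenta are cut off below at $\mu$, and $\Lambda$ is a UV cutoff. We show that for all $r\ge1$, $s>0$ and $|\boldsymbol\kappa|>1$,

$$\lim_{\Lambda\to\infty}\lim_{\mu\to0}\ \mu^{2r}\,W_r(s/\mu,\mu\boldsymbol\kappa)=w_r(s,\boldsymbol\kappa),\tag{1}$$

where

$$w(t,\mathbf q)\equiv\sum_{r\ge1}e^{2r}w_r(t,\mathbf q)=\int_{\mathbf p}n(1-n)\left(|\mathbf E_{\mathbf v}|^2+|\mathbf B_{\mathbf v}|^2\right).\tag{2}$$

Here $n(\mathbf p)$ is the distribution of the created electrons. The fields $\mathbf E_{\mathbf v},\mathbf B_{\mathbf v}$, given by (15), are those of one classical pair with velocities $\pm\mathbf v$ in the medium formed by the other pairs.

We then prove two facts that hold for *every* pulse. No $w_r$ vanishes identically, so the soft energy diverges at every order starting from $e^4$. Moreover, the sum (2) grows exponentially for an open set of momenta.

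Several ingredients are known. The tensor (16) is the hard-loop polarization, whose dominance at soft momenta is familiar in thermal theory [8]. Formula (2) has the form of Rostoker's superposition of dressed particles [9]. The growth is a Weibel instability [10], for which we use the criterion of Arnold, Lenaghan and Moore [11]. What is new is the estimate of all diagrams in the coherent, non-stationary state left by the pulse, and the proof that no pulse escapes that criterion.

## 2 Harmonics and vertices in the pulse

In this section we define the theory and its diagram rules. The one-particle Hamiltonian is

$$h(t,\mathbf p)=\boldsymbol\alpha\cdot(\mathbf p-A(t)\hat{\mathbf z})+\beta m,\qquad m>0,$$

with the charge absorbed in $A$. By a pulse we mean any smooth non-constant $A$ with $\dot A,\ddot A=O(e^{-c|t|})$. The letter $c$ denotes various positive constants. We choose $A(+\infty)=0$ and write $A_-=A(-\infty)$.

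Let $\varepsilon_{\mathbf p}=\sqrt{m^2+\mathbf p^2}$ and $\mathbf v=\mathbf p/\varepsilon_{\mathbf p}$. Let $P_\sigma(\mathbf p)$, $\sigma=\pm$, be the energy projectors of $h(+\infty,\mathbf p)$. By the Dyson series, the out-harmonics form a unitary matrix

$$U(t,\mathbf p)=\sum_\sigma e^{-i\sigma\varepsilon_{\mathbf p}t}P_\sigma+O(e^{-ct}),\qquad t\ge0,$$

and the remainder may be differentiated in $\mathbf p$.

In this basis the in-vacuum is described by a smooth projector $\rho(\mathbf p)$ on the occupied states. Since $h$ splits into two identical two-level systems,

$$P_+\rho P_+=nP_+,\qquad P_-\rho P_-=(1-n)P_-.\tag{3}$$

The off-diagonal blocks of $\rho$ are the anomalous averages, which we keep. In Section 5 we show, using only the Dirac equation, that $n=O(|\mathbf p|^{-4})$ and $n\not\equiv0$.

We work in Coulomb gauge, with transverse quantum field $\mathbf a$:

$$H_{\rm int}=\int d^3x\left[-e\,\mathbf J\cdot\mathbf a+\frac{e^2}{2}J^0(-\nabla^2)^{-1}J^0+\frac{e^2}{2}C_\Lambda\mathbf a^2\right].\tag{4}$$

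In the current $(J^0,\mathbf J)=\psi^\dagger(1,\boldsymbol\alpha)\psi$, each fermion mode is multiplied by a smooth factor $\chi(|\mathbf p|/\Lambda)$. It equals one for $|\mathbf p|\le\Lambda$ and zero for $|\mathbf p|\ge2\Lambda$. The counterterm

$$C_\Lambda\delta_{ij}=2\int_{\mathbf p}\chi^4\,\frac{\delta_{ij}-v_iv_j}{\varepsilon_{\mathbf p}}$$

removes the one-loop photon mass that this cutoff produces in empty space.

Transverse and Coulomb modes with $|\mathbf k|<\mu$ are omitted. In particular the zero mode is absent, which keeps the background fixed. At $t=0$ the state is the in-vacuum of fermions and photons. The origin of time may be placed as long before the pulse as we wish.

A vertex is the matrix $V(t)=\chi\chi\,U^\dagger(t,\mathbf p+\mathbf k)\,\Gamma\,U(t,\mathbf p)$. Here $\Gamma=1$ for a Coulomb vertex and $\Gamma=\boldsymbol\alpha\cdot\boldsymbol\epsilon$ for a transverse one. Thus

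$$V(t)=\sum_{\sigma,\sigma'}e^{i\nu t}\chi\chi\,P_\sigma(\mathbf p+\mathbf k)\,\Gamma P_{\sigma'}(\mathbf p)+O(e^{-ct}),\qquad \nu=\sigma\varepsilon_{\mathbf p+\mathbf k}-\sigma'\varepsilon_{\mathbf p}.$$

We call the terms with $\sigma=\sigma'$ *slow*, those with $\sigma\ne\sigma'$ *fast*, and the remainder *transient*. The fast and transient terms of a Coulomb vertex vanish at $\mathbf k=0$, so they carry a factor $k=|\mathbf k|$. On the support of the cutoff,

$$\text{slow: }\ |\nu|\le(1-c)k,\qquad\quad \text{fast: }\ |\nu|\ge\sqrt{4m^2+k^2}.\tag{5}$$

For $k=O(\mu)$ and $t=O(1/\mu)$, the slow term with $\Gamma=(1,\boldsymbol\alpha)$ equals

$$\chi^2\,(1,\sigma\mathbf v)\,e^{i\sigma\mathbf k\cdot\mathbf v t}P_\sigma+O(\mu).\tag{6}$$

To obtain the Keldysh rules, we expand $W$ in time-ordered nested commutators with $H_{\rm int}$. For a fermion operator $X$ and a photon operator $Y$ we use

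$$[XY,Ja]=\tfrac12[X,J]\{Y,a\}+\tfrac12\{X,J\}[Y,a].$$

We call a vertex a *response* if its current enters through a commutator, and a *source* if it enters through an anticommutator. Wick's theorem gives three kinds of lines:

- A retarded line $\theta(t-t')\sin k(t-t')/k$ runs from a source to a later response or to the observable.
- A Keldysh line $\cos k(t-t')/2k$ joins two responses, or a response and the observable.
- A Coulomb line $\delta(t-t')/k^2$ joins a source and a response. By $[X,J^2]=\{[X,J],J\}$, the source counts as the earlier one.

The longitudinal field in the observable is a source at the final time, with a factor $e/q$.

For a fixed ordering of its times, a fermion loop is a finite sum of traces of vertices alternating with $\rho$ or $1-\rho$. Its latest vertex must be a source. We regard the counterterm as a loop with one source and one response. A diagram of order $e^{2r}$ then has $2r$ vertices, two external lines and $r-1$ internal photon lines.

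## 3 IR power counting in loops

In this section we find which diagrams can be as large as $\mu^{-2r}$. Throughout, $t=s/\mu$ and $\mathbf q=\mu\boldsymbol\kappa$. The sign $\lesssim$ hides powers of $\ln(1/\mu)$ and constants independent of $\mu$. We write $\langle\omega\rangle=|\omega|+\mu$.

We first separate the fermion loops from each other, at fixed photon momenta. Each line joining two different loops is an integral, over one variable, of a product of factors attached to its two ends:

- For a retarded line the variable is $\omega$, the factors are $e^{\mp i(\omega+i\mu)t_j}$, and the absolute value of the measure is $d\omega/(2\pi|k^2-(\omega+i\mu)^2|)$.
- For a Keldysh line $\omega=\pm k$, with weights $1/4k$.
- For a Coulomb line the variable is the common time, with measure $dt_j/k^2$.

The first two measures have total mass $\lesssim1/k$. Every variable enters exactly two loops. Applying the Cauchy–Schwarz inequality to one variable after another, we bound the diagram by the product of the $L^2$ norms of its loops.

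A transverse line with both ends on one loop is written with $\omega=\pm k$ and weight $O(1/k)$, since the ordering of its ends is fixed. The same applies to an external transverse line, with weight $O(1)$.

Now fix, in one loop, the fermion momentum, the time ordering and one term of each vertex. Hold fixed the times of Coulomb and transient vertices; a transient transverse time is integrated at the end and gives $O(1)$. Each remaining time enters through $e^{i\Omega_jt_j}$, where $\Omega_j=\nu_j\pm\omega_j$, possibly with a bounded factor $e^{\pm\mu t_j}$.

Number these remaining times in order. When the even ones are fixed, the odd ones run independently over intervals. Hence the integral is $\lesssim\prod_{\rm odd}\langle\Omega_j\rangle^{-1}\prod_{\rm even}t$. Exchanging odd and even and taking the geometric mean, we obtain the bound

$$\prod_j\big(t/\langle\Omega_j\rangle\big)^{1/2}.\tag{7}$$

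The norm of this product factorizes. By (5), the points $\nu,k,-k$ are separated by at least $ck$ for a slow vertex. For a fast vertex, $\nu$ is at distance at least $c$ from $\pm k$. Therefore

$$\int\frac{d\omega}{\langle\omega-k\rangle\langle\omega+k\rangle\langle\omega-\nu\rangle}\lesssim\begin{cases}k^{-2}&\text{slow},\\ k^{-1}&\text{fast}.\end{cases}$$

The Keldysh measure obeys the same bounds. If $k<m/8$, the region $|\omega|>m/4$ contributes $\lesssim1$. So each vertex contributes to the norm a factor

$$\frac{t^{1/2}}{k}\times\begin{cases}1&\text{slow},\\ k^{1/2}&\text{fast transverse},\\ k&\text{transient, fast Coulomb, or }|\omega|>m/4>2k.\end{cases}\tag{8}$$

For transient vertices we used $k^{-1}\lesssim t$. A vertex on an external line has an additional factor $\mu^{1/2}$. The fermion momentum ranges over a bounded set, so its integration does not change these estimates.

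A loop with only one source gains a further factor $K$, the largest photon momentum entering it. To see this, note that such a loop is a nested commutator, and so has the form

$$\int_{\mathbf p}{\rm tr}\Big([\dots[V_1,V_2],\dots,V_{l-1}]\,[V_l,\rho]\Big).$$

We may assume $K<m/8$. If all vertices are slow, only the diagonal blocks (3) contribute, and the last commutator contains $n(\mathbf p+\mathbf k_l)-n(\mathbf p)=O(K)$. If two vertices are fast, or one falls in the last case of (8), the gain is already contained in (8).

There remains the case of one fast transverse vertex $j$, with all the others slow and all $|\omega_i|\le m/4$. Then $|\Omega_j|\ge7m/4$, and we integrate over $t_j$ exactly. This gives $O(1)$ and adds $\Omega_j$ to the frequency of a neighboring time. The new frequency exceeds $m$ in modulus, so (7) still holds for the other vertices. The vertex $j$ thus behaves as a transient one and gains $k_j\le K$.

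The counterterm has norm $\lesssim t/k$, which is the bound just found for a two-vertex loop with one source. Altogether, a diagram of order $e^{2r}$ is bounded by

$$t^{r+1}\int\prod d^3k\prod_{\text{internal lines}}k^{-2}\prod_{\text{loops with one source}}K,\tag{9}$$

where the integration is over the independent photon momenta, with $\mu\le k\le4\Lambda$ on every line.

We estimate (9) by the usual sector method [12]. Split each $k$ into dyadic intervals, which gives $\lesssim1$ regions. In each region, build a spanning tree on the set of loops by adding lines in order of decreasing momentum. Use the momenta of the other lines as integration variables.

For each dyadic threshold between $q$ and $4\Lambda$, call the lines below it, including the external ones, *soft*, and the others *hard*. The hard lines join the loops into $N$ connected clusters. Let $L$ and $H$ count the soft and hard internal lines, so that $L+H=r-1$. Let $G$ count the loops that have one source and only soft lines.

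Exactly $L-N+1$ integration variables are soft. The region therefore contributes at most a constant times the product, over thresholds, of $2^D$, where

$$D=2L-3(L-N+1)-G.$$

Put $\delta=D-(r-1)$. Then the diagram is $\lesssim\mu^{-2r-\max\delta}$, with the maximum taken over regions and thresholds.

Let cluster $i$ contain $S_i$ sources and $R_i$ responses attached to soft lines, and let $g_i$ be its contribution to $G+H$. Let $N_K$ count the soft Keldysh lines, external ones included. Counting the ends of the soft lines gives $\sum_i(3S_i+R_i)/2=2L+3-N_K$. Hence

$$\delta=\sum_i\left(3-\frac{3S_i+R_i}{2}-g_i\right)-N_K.\tag{10}$$

The latest vertex of a cluster is a source whose line leaves the cluster, so $S_i\ge1$. If $S_i=1$, then $g_i\ge1$, because the cluster either has a hard line or is counted in $G$. In that case also $R_i\ge1$, since a single soft line would carry zero momentum.

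Thus every term in (10) is non-positive. The integer $\delta$ vanishes only if $N_K=0$ and every cluster has

$$(S_i,R_i,g_i)=(2,0,0)\quad\text{or}\quad(1,1,1).$$

Such clusters form a chain between the external lines. Both external ends are sources, so exactly one cluster is of the first type. A cluster of the second type is a two-vertex loop, the counterterm, or a loop with one hard line attached to it at both ends. It cannot consist of two loops, because the line joining them would carry momentum $\mathbf q$ or $0$. All other diagrams are $\lesssim\mu^{-2r+1}$.

It remains to remove the loop with a hard line, that is, the two-loop retarded polarization. Call its outer source 1, its outer response 2, and the ends of its inner line 3 and 4, with $t_3\ge t_4$. If 1 or 2 is not slow, (8) already gains $\mu^{1/2}$.

Otherwise we fix $t_1,t_2$ and integrate over $t_3,t_4,\mathbf p,\mathbf k$. In (9) this integral was counted as $t$. We show that it is $\lesssim t^{3/4}$ uniformly in $t_1,t_2$. This is sufficient, because for $q\sim\mu$ the slow factor in (8) holds without using any oscillation.

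If 3 or 4 is transient, the time integrals, including the propagator, give $O(k^{-2})$. If $t_2$ lies between $t_3$ and $t_4$, they give $O(k^{-3})$ by (5). Both are $\lesssim1$ after integration over $\mathbf k$. In the other cases 3 and 4 are adjacent in time, and the time integrals give at most

$$\frac{1}{k^2\langle\nu_3+\nu_4\rangle}+\frac1{k^3}.\tag{11}$$

For the ordering $(1,2,3,4)$ the loop contains $[V_1,V_2]$. By (6) this is $O(\mu)$, so the result is again $\lesssim1$.

For the ordering $(1,3,4,2)$, put $Y=[V_1,V_3]$. The loop is obtained from ${\rm tr}\,\rho Y(1-\rho)V_4$ and ${\rm tr}\,\rho V_4(1-\rho)Y$ by replacing one $\rho$ with $[V_2,\rho]$. The diagonal blocks of this commutator are $O(\mu)$ and give $\lesssim1$. For an off-diagonal block,

$$\nu_3+\nu_4=b\,\varepsilon_{\mathbf p}+b'\varepsilon_{\mathbf p+\mathbf k}+O(\mu).$$

Here $b,b'\in\{0,\pm2\}$ are the differences of the block indices of the two density matrices, so they are not both zero. Since $\varepsilon_{\mathbf p}$ has a bounded density of states on the support of $\chi$, the $L^4(d^3p\,d^3k)$ norm of $\langle\nu_3+\nu_4\rangle^{-1}$ is $O(\mu^{-3/4})$. The factor $k^{-2}$ belongs to $L^{4/3}$. Hölder's inequality applied to (11) gives $t^{3/4}$, as claimed.

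We conclude that, up to terms $\lesssim\mu^{-2r+1/4}$, the coefficient $W_r$ is the sum of the chains made of one loop with two sources, one-loop retarded polarizations and counterterms.

## 4 The leading divergences

In this section we evaluate the chains. In the loop with two sources, fast and transient terms are suppressed by (8). For the slow terms we use $\rho(1-\rho)=0$ and (3). For any numbers $x_\sigma,y_\sigma$ they give

$${\rm tr}\Big[\rho\sum_\sigma x_\sigma P_\sigma\,(1-\rho)\sum_{\sigma'}y_{\sigma'}P_{\sigma'}\Big]=2n(1-n)(x_+-x_-)(y_+-y_-).$$

By (6), this loop reduces to $2\int_{\mathbf p}\chi^4n(1-n)\,j_{\mathbf v}(t_1)\otimes j_{\mathbf v}(t_2)^*$, where

$$j_{\mathbf v}(t)=(1,\mathbf v)e^{-i\mathbf q\cdot\mathbf vt}-(1,-\mathbf v)e^{i\mathbf q\cdot\mathbf vt}.\tag{12}$$

This is the conserved current of a classical pair born at $t=0$.

Each half of the chain solves Maxwell's equations iteratively, with the source (12) and the induced current

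$$\delta J(t)=-i\int_0^tdt'\int_{\mathbf p}{\rm tr}\big(V(t)[\delta h(t'),\rho]\big).\tag{13}$$

Here $\delta h$ is the perturbation $e(a^0-\boldsymbol\alpha\cdot\mathbf a)$ in the basis $U$. The counterterm adds $-eC_\Lambda\mathbf a$ to the current.

Let us pass to the time $s=\mu t$ on a fixed interval. Suppose that $\mathbf a(0)=0$ and that $\mathbf a$, $\partial_s\mathbf a$ and $a^0$ converge uniformly as $\mu\to0$. We check that $\delta J^0$ and $\int_0^s\delta\mathbf J\,ds'$ then converge uniformly. Maxwell's equations return potentials with the same properties, multiplied by $e^2/\mu^2$, so every chain converges by induction.

All the bounds below are uniform in the supremum norms of these three functions. There are four cases.

1. *Both vertices are slow.* The commutator gives $-\sigma\,\mathbf q\cdot\nabla n+O(\mu^2)$. This compensates the factor in $dt'=ds'/\mu$, and the term converges.

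2. *One vertex is transient.* A transient response gives $O(\mu)$, because $\mathbf a=O(\mu t')$ and a Coulomb vertex carries a factor $q$. A transient source gives $\delta\mathbf J=O(te^{-ct})$, whose integral over $s$ is $O(\mu)$, and $\delta J^0=O(\mu)$.

3. *The response is fast.* A Coulomb vertex carries a factor $q$, and the term tends to zero by the Riemann–Lebesgue lemma in $s'$. For a transverse vertex we integrate by parts. The integral containing $\partial_s\mathbf a$ tends to zero in the same way, and there is no boundary term at $s'=0$. If the source is slow, the boundary term at $s'=s$ contains $\mathbf a(s)e^{\pm2i\varepsilon_{\mathbf p}s/\mu}$. It tends to zero after integration over $\mathbf p$, uniformly because $\mathbf a(0)=0$. If the source is fast, the boundary term gives $\delta J^0\to0$ and
$$\delta\mathbf J\to2e\int_{\mathbf p}\chi^4(1-2n)\,\frac{1-\mathbf v\mathbf v^T}{\varepsilon_{\mathbf p}}\,\mathbf a.$$
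The counterterm cancels the part independent of $n$.

4. *The response is slow and the source is fast.* The integrand has the form $\mu^{-1}e^{i\nu s/\mu}F(s)$, where $F(0)=0$ and $F$ converges in $C^1$. For $\delta J^0$ there is an extra factor $q$. For $\int\delta\mathbf J\,ds$ we integrate by parts. Both tend to zero as in case 3.

We can now remove $\Lambda$ by dominated convergence, after moving the gradient off $n$ by parts. The result is the linearized Vlasov current:

$$\delta J=2ie\int_{\mathbf p}\sum_\sigma\sigma(\mathbf q\cdot\nabla n)(1,\sigma\mathbf v)\int_0^tdt'\,e^{-i\sigma\mathbf q\cdot\mathbf v(t-t')}(a^0-\sigma\mathbf v\cdot\mathbf a)-e\,(0,\Pi_0\mathbf a),\tag{14}$$

$$\Pi_0=4\int_{\mathbf p}\frac{n}{\varepsilon_{\mathbf p}}(1-\mathbf v\mathbf v^T).$$

Since $4\int_{\mathbf p}(\mathbf q\cdot\nabla n)\mathbf v=-\Pi_0\mathbf q$, this current is conserved. It is also invariant under gauge transformations that vanish at $t=0$. We may therefore pass to the gauge $a^0=0$. The Laplace transform of the potential of the pair is then

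$$\tilde{\mathbf a}_{\mathbf v}(z)=\Delta^{-1}\frac{2ez\,\mathbf v}{z^2+(\mathbf q\cdot\mathbf v)^2},\qquad \Delta=z^2+q^2-\mathbf q\mathbf q^T+e^2\Pi,\tag{15}$$

$$\Pi(z,\mathbf q)=\Pi_0+4\int_{\mathbf p}\frac{(\mathbf q\cdot\nabla n)(\mathbf q\cdot\mathbf v)}{z^2+(\mathbf q\cdot\mathbf v)^2}\,\mathbf v\mathbf v^T.\tag{16}$$

With $\mathbf E_{\mathbf v}=-\dot{\mathbf a}_{\mathbf v}$ and $\mathbf B_{\mathbf v}=i\mathbf q\times\mathbf a_{\mathbf v}$, this proves (1) and (2). In the time domain (15) is a Volterra equation. Hence the series (2) converges for all $e$, and each $w_r$ is $t^{2r}$ times an entire function of $t\mathbf q$.

At first order, the amplitude with transverse polarization $\boldsymbol\epsilon$ is

$$\int_0^tdt'\,e^{iqt'}\boldsymbol\epsilon\cdot\mathbf j_{\mathbf v}=\sum_\pm\boldsymbol\epsilon\cdot\mathbf v\,\frac{e^{i(q\mp\mathbf q\cdot\mathbf v)t}-1}{i(q\mp\mathbf q\cdot\mathbf v)}.$$

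Its constant part is Weinberg's soft factor for the outgoing pair, and the oscillating part is the field moving with the charges. So at order $e^2$ the leading soft term still factorizes. At higher orders it depends, through $\Pi$, on the distribution of all the other pairs.

To see that these higher terms do not vanish, set $\mathbf q=0$ in the entire function $w_r$. Then (15) gives $\mathbf E_{\mathbf v}=-2\Pi_0^{-1/2}\sin(et\,\Pi_0^{1/2})\mathbf v$, and

$$w_r(t,0)=2(-1)^{r-1}\frac{(2t)^{2r}}{(2r)!}\int_{\mathbf p}n(1-n)\,\mathbf v\cdot\Pi_0^{\,r-1}\mathbf v.\tag{17}$$

The function $n$ is continuous, decays at infinity and is not identically zero. Hence $0<n<1$ on an open set, $\Pi_0$ is positive definite, and (17) is nonzero.

For any fixed $R>1$, the energy density in the shell $\mu<q<R\mu$ therefore obeys

$$\lim_{\Lambda\to\infty}\lim_{\mu\to0}\ \mu^{2r-3}\int_{\mu<q<R\mu}\frac{d^3q}{(2\pi)^3}\,W_r(s/\mu,\mathbf q)=\int_{1<|\boldsymbol\kappa|<R}\frac{d^3\kappa}{(2\pi)^3}\,w_r(s,\boldsymbol\kappa).\tag{18}$$

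The right side is entire in $s$, and by (17) it is nonzero for small $s>0$. So it vanishes at most for a discrete set of $s$. For $r=1$ we recover the usual law, with energy proportional to $\mu$. For every $r\ge2$ the energy diverges as $\mu^{3-2r}$, although all diagrams of that order have been added.

## 5 Instability of the created pairs

In this section we show that the sum (2) grows exponentially. Write $n=n(p,x)$, where $x$ is the cosine of the angle between $\mathbf p$ and the field. Let $p$ take both signs, with $n(-p,x)=n(p,-x)$. Stability is governed by the even function

$$M(x)=\int_{-\infty}^{\infty}\frac{p^2\,dp}{\sqrt{m^2+p^2}}\;n(p,x).$$

One might hope to make $M$ constant by tuning the shape of the pulse. We prove that this is impossible by continuing $M$ to unphysical angles, $x>1$.

Put

$$\eta=px-A(t),\qquad \zeta=m^2+p^2(1-x^2),\qquad \varepsilon(t)^2=\eta^2+\zeta.$$

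Subscripts $\pm$ will denote values at $t=\pm\infty$. The two-level Hamiltonian is $\eta\tau_3+\sqrt\zeta\,\tau_1$, with Pauli matrices $\tau_i$. Write the Bloch vector of the positive-energy out-harmonic as $(\sqrt\zeta X,\sqrt\zeta Y,Z)$. Then $Q=(X,Y,Z)$ obeys a form of the standard kinetic system (see e.g. [13]):

$$\dot X=-2\eta Y,\qquad \dot Y=2(\eta X-Z),\qquad \dot Z=2\zeta Y.\tag{19}$$

We abbreviate it as $\dot Q=\mathcal LQ$. Its coefficients are polynomial in $x$, and it preserves the bilinear form

$$(Q,Q')=ZZ'+\zeta(XX'+YY').$$

The matrix $\mathcal L$ has eigenvalues $0,\pm2i\varepsilon$. It annihilates $B=(1,0,\eta)$, and $(B,B)=\varepsilon^2$.

The solution we need satisfies $e^{-\mathcal L_+t}Q\to B_+/\varepsilon_+$ as $t\to+\infty$. Define $Q_-=\lim_{t\to-\infty}e^{-\mathcal L_-t}Q$. Then $(Q_-,Q_-)=1$ and

$$n=\frac12\left(1-\frac{(Q_-,B_-)}{\varepsilon_-}\right)=\frac14\left(Q_--\frac{B_-}{\varepsilon_-},\,Q_--\frac{B_-}{\varepsilon_-}\right).\tag{20}$$

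Here $\varepsilon_+^2=m^2+p^2$, while

$$\varepsilon_-^2=(p-xA_-)^2+m^2-A_-^2(x^2-1).\tag{21}$$

Thus $\varepsilon_-^2>0$ for all real $p$ if $|x|<x_*$, where $x_*=\sqrt{1+m^2/A_-^2}$. If $A_-=0$, we set $x_*=\infty$.

For complex $x$ close to a bounded part of $[-x_*,x_*]$, the imaginary part of $\varepsilon_-$ is small. The matrices $e^{-\mathcal L_\pm t}(\mathcal L-\mathcal L_\pm)e^{\mathcal L_\pm t}$ are then integrable on the corresponding half-lines. So $Q_-$ exists and is analytic in the parameters, even where $\varepsilon_-=0$.

We also need a bound at large $|p|$. Use the variables $(|p|X,|p|Y,Z)$. In them $\mathcal L_\pm/|p|$ is bounded and has separated eigenvalues, and $\mathcal L-\mathcal L_\pm=O(|A-A_\pm|)$. By Gronwall's inequality, the bounds on the evolution are therefore uniform in $p$. The vector

$$\left(1/\varepsilon,\ -\dot A/2\varepsilon^3,\ \eta/\varepsilon\right)$$

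satisfies the first and third equations of (19) exactly. In the rescaled variables it satisfies the second up to $O(p^{-2}e^{-c|t|})$. Duhamel's formula gives $Q_--B_-/\varepsilon_-=O(p^{-2})$ in these variables, and (20) gives

$$n=O(p^{-4}),$$

locally uniformly in $x$. Hence $M$ is analytic on $(-x_*,x_*)$. If it were constant for physical angles, it would be constant on this whole interval.

For real $\zeta<0$ the bilinear form is a Minkowski metric, and $Q_-$ is a unit timelike vector. This excludes a constant $M$ in each of the two possible cases.

Suppose first that $A_-\ne0$. At $x=x_*$ the function (21) vanishes only at $p=x_*A_-\neq0$. At that point $\eta_-=m^2/A_-$ and $\zeta=-\eta_-^2<0$, so $B_-$ is a nonzero null vector. A timelike vector cannot be orthogonal to a nonzero null vector, and hence $(Q_-,B_-)\ne0$. By (20) and (21), the integral over a neighborhood of this point diverges logarithmically as $x\uparrow x_*$. The rest of the integral stays bounded, so $M$ is not constant.

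Suppose now that $A_-=0$, so that $B_-=B_+$. For $\zeta<0$ the vectors $Q_-$ and $B_-/\varepsilon_-$ lie, by continuity of the evolution, on the same sheet of the unit hyperboloid. Their product is then at least one, and $n\le0$. For $\zeta\ge0$ we have $0\le n\le1$. Therefore, for $x>1$,

$$M(x)\le\int_{|p|\le m/\sqrt{x^2-1}}\frac{p^2\,dp}{m}\ \longrightarrow\ 0\qquad(x\to\infty).$$

Since $M\ge0$ for physical angles, a constant $M$ would be zero. Then $n$ would vanish for all physical momenta. At fixed $p_z=px\ne0$, analyticity would give $n=0$ for all $\zeta>-p_z^2$.

But at $\zeta=0$ the system (19) is solvable. There $Z={\rm sgn}\,p_z$, and $\xi=X+iY-Z/p_z$ obeys $\dot\xi=2i\eta\xi-2iZA/p_z$ with $\xi(+\infty)=0$. The second expression in (20) gives

$$\frac{\partial n}{\partial\zeta}\bigg|_{\zeta=0}=\frac1{p_z^2}\left|\int dt\,A(t)\exp\Big(-2ip_zt+2i\int_0^tA\,dt'\Big)\right|^2.$$

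By uniqueness of the Fourier transform, this vanishes for all $p_z\neq0$ only if $A\equiv0$. We conclude that $M$ is non-constant on $[-1,1]$ for every pulse. In particular $n\not\equiv0$.

According to [11], an anisotropic $M$ implies an instability. We include a short derivation in the form we need. For $u>0$ and a unit vector $\hat{\mathbf q}$, let $T$ be the trace of $\Pi(u,\hat{\mathbf q})$ over the plane orthogonal to $\hat{\mathbf q}$. Integration by parts in (16) gives

$$T=4\int_{\mathbf p}\frac n{\varepsilon_{\mathbf p}}\left[2+(1+u^2)(1-y^2)\frac{y^2-u^2/v^2}{(y^2+u^2/v^2)^2}\right],\qquad y=\hat{\mathbf q}\cdot\hat{\mathbf p}.$$

Integrate this over $\hat{\mathbf q}$ with a Legendre polynomial $P_l(\hat q_z)$ of even degree. By the addition theorem and an integration by parts in $y$, the bracket is replaced by $2\pi P_l(\hat p_z)$ times

$$\int_{-1}^1dy\left[2P_l+(1+u^2)\frac{y\,[(1-y^2)P_l]'}{y^2+u^2/v^2}\right].$$

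The integrand is uniformly bounded as $u\to0$, and the limit of the integral is

$$c_l=\int_{-1}^1\frac{(1-y^2)P_l'}{y}\,dy.$$

Clearly $c_0=0$. For even $l\ge2$ the recurrence relations give

$$c_l=l\int_{-1}^1\frac{P_{l-1}}{y}\,dy=2(-1)^{l/2-1}\frac{l!!}{(l-1)!!}\ne0.$$

If $T\ge0$ for all $u$ and $\hat{\mathbf q}$, then $|\int P_lT\,d\hat{\mathbf q}|\le\int T\,d\hat{\mathbf q}\to0$ as $u\to0$. All Legendre moments of $M$ with $l>0$ would then vanish, which we have excluded.

Hence $\boldsymbol\epsilon\cdot\Pi(u,\hat{\mathbf q})\boldsymbol\epsilon=-\lambda<0$ for some $u>0$, some $\hat{\mathbf q}$ and some unit vector $\boldsymbol\epsilon\perp\hat{\mathbf q}$. By continuity this holds for an open set of directions.

The tensor $\Pi$ is homogeneous of degree zero in $(z,\mathbf q)$. So for

$$0<q<|e|\sqrt{\lambda/(1+u^2)}$$

the real symmetric matrix $\Delta$ has a negative eigenvalue at $z=uq$. It is positive at large $z$. Therefore $\det\Delta=0$ at some $z_0>uq$.

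By (15), the Laplace transform of $\mathbf E_{\mathbf v}$ has a pole at $z_0$ for all $\mathbf v$ outside a proper linear subspace. Suppose $\int_0^\infty e^{-2\gamma t}w\,dt$ were finite for some $0<\gamma<z_0$. By (2), that transform would then be analytic in ${\rm Re}\,z>\gamma$ for almost every $\mathbf p$ with $0<n<1$. This is a contradiction. Thus, for every pulse and for an open set of $\mathbf q$,

$$\limsup_{t\to\infty}\frac{\ln w(t,\mathbf q)}{t}\ge2z_0>0.\tag{22}$$

## 6 Discussion

We have shown that the non-cancellation anticipated in [3] does occur, for all pulses of the class defined in Section 2 and not only for the $\tanh$ profile. The mechanism differs from the one proposed there. The leading soft term at order $e^2$ is the usual one, because soft radiation is formed long after the pulse. Cancellation fails from order $e^4$ on, where the photon begins to feel the finite density of the created pairs. The divergences (18) are powers rather than logarithms. Their sum does not merely screen the soft modes: by (22), some of those modes always grow.

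Let us state the limits of these results. Equation (1) holds order by order, with the IR limit taken before the UV limit in the regularization (4). Equation (22) concerns the sum of the leading terms. We have not bounded the remainders uniformly in $r$, and we do not describe the nonlinear saturation of the growth.

Homogeneity is also essential. A field of finite extent creates a cloud of pairs that eventually disperses, and our result does not exclude the usual cancellation in that case. Finally, the mean field was held fixed, as in [3]. If the pairs carry a net current, their back-reaction is expected to act on the same time scale as the instability, the inverse plasma frequency. A treatment of back-reaction that keeps only the homogeneous mode therefore leaves out fluctuations that may grow on that scale.
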